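# Enhanced Shortcuts to Adiabaticity at All Orders and Their Speed Limits for Atom Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enhanced shortcuts to adiabaticity (eSTA) correct an idealised control protocol by one perturbative step. For transport in a Gaussian trap of anharmonicity $\mu$, this step generally leaves an infidelity of order $\mu^2$. We construct protocols with infidelity $O(\mu^{2K+2})$ for every $K$, with the trap position as the only control and with a rigorous error bound. Half a trap period suffices for all $K$, and this time is sharp among protocols that stay near the trap centre. Below a quarter period, no protocol of any amplitude improves on the order $\mu^2$. Just above it, a closed formula reaches $\mu^4$. Over long distances, any order is attainable in asymptotically the classical minimal time.

---

Moving a trapped atom quickly and without excitation is a basic operation in neutral-atom devices. Shortcuts to adiabaticity (STA) do this exactly in a harmonic trap, or in any trap if an extra compensating force is available [1,2]. A tweezer that can only be displaced fits neither case.

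Whitty, Kiely and Ruschhaupt introduced eSTA for such problems [3]. Their main formula takes one step along an estimated fidelity gradient. A later version fixes the step length with the Hessian [4], and eSTA has also been applied to lattice transport [5]. Other transport designs remove the classical anharmonic excitation [6] or steer a variational Gaussian [7]. Recently, Turner numerically optimised higher wave-packet modes as well, in three dimensions and with control of the trap depth [8]. These designs are assessed by simulation and have no error bounds. Magnus-based schemes are systematic [9], but they require the control to be able to cancel each error term, which is the point at issue here. Minimal times have been studied experimentally [10] and proved to exist in related control problems [11,12].

In this paper we extend eSTA transport to every order and determine how much time this takes. The key result is the iteration (9) with the bound (10). We then consider three settings: a two-pulse protocol in closed form, the shortest possible durations, and long distances. Proofs are in the appendix.

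***Formalism of All-Order Enhanced Shortcuts—*** We use the single-particle model of Ref. [3], in units $\hbar=m=\omega=1$, so the trap period is $2\pi$. The trap depth is $1/\mu$ and its centre is $q(t)$. Put $h=\sqrt\mu$ and $W(y)=1-e^{-y^2/2}$. Then

$$
\mathcal H=\frac{p^2}{2}+\frac{W(h[x-q])}{\mu}=-\frac\mu2\partial_y^2+\frac{W(y-Q)}{\mu},\tag{1}
$$

where $y=hx$ and $Q=hq$. A *protocol* is any measurable function $Q$ on $[0,T]$. The atom starts in the exact ground state of the trap at $x=0$. The fidelity $F$ is the final population of the exact ground state at $x=d$. The distance in trap widths is $D=hd$.

We follow the Taylor coefficients of the logarithm of the wave function, as in complex-action dynamics [13], which extends Gaussian wave-packet methods [14]. Fix $N\ge3$ and write

$$
\psi\propto\exp\frac{iP\xi-S}{\mu},\qquad S=\sum_{n=2}^Ns_n(t)\,\xi^n,\qquad \xi=y-Y(t),\tag{2}
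$$

with $Y,P$ real. Let $r=Y-Q$ be the offset of the atom from the trap. Matching the powers $\xi,\dots,\xi^N$ in the Schrödinger equation gives

$$
\begin{aligned}
\dot Y&=P+\beta,\qquad \beta=\frac{3\mu\,\mathrm{Im}\,s_3}{2\,\mathrm{Re}\,s_2},\\
\dot P&=-W'(r)-3\mu\,\mathrm{Re}\,s_3-2\beta\,\mathrm{Im}\,s_2,\\
i\dot s_n&=\tfrac12\!\!\sum_{j+l=n+2}\!\!jl\,s_js_l+i(n+1)\beta s_{n+1}-\tfrac\mu2(n+1)(n+2)s_{n+2}-\frac{W^{(n)}(r)}{n!}.
\end{aligned}\tag{3}
$$

Coefficients with index outside $2,\dots,N$ are zero. One may prescribe either $Q$ or $r$. In the second case the trap trajectory is $Q=Y-r$.

For $r=0$ and small $\mu$ there is a real stationary solution $s^*$, with vanishing odd entries and $s_2^*=\frac12+O(\mu)$. We start from $Y=P=0$, $s=s^*$, and define $e_n=s_n(T)-s_n^*$ and

$$
\Delta=\frac{|Y(T)-D|+|P(T)|}{h}+\sum_{n=2}^Nh^{n-2}|e_n|.\tag{4}
$$

**Lemma 1.** *Given $N$ and $T$, there are $c,C,\mu_0>0$ such that for $\mu\le\mu_0$, every $D$ and every protocol,*

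$$
c\min(1,\Delta)-Ch^{N-1}\le\sqrt{1-F}\le C(\Delta+h^{N-1}).\tag{5}
$$

*Moreover, $F\to0$ whenever $\mu\to0$ and $\Delta\to\infty$.*

The task is thus to cancel finitely many $e_n$. The odd ones respond linearly to $r$. By parity the even ones respond only quadratically, so a linear correction about the resting trap cannot reach them. We cancel them by interference between pulses, in the spirit of input shaping [15].

Fix $K\ge1$ and $T>\pi K/(K+1)$. Let $g$ be smooth and real, supported in a short interval $(0,\delta)$, with $\int g=1/(K+1)$. Define the pulse

$$
b=-\partial_t\prod_{j=1}^K\left(1+\frac{\partial_t^2}{(2j+1)^2}\right)g.\tag{6}
$$

As in Ref. [16], the differential operator places zeros in the spectrum, here at the frequencies $3,5,\dots,2K+1$. We use $K+1$ copies of $b$, at times $t_j=t_0+j\pi/(K+1)$ with $t_0>0$ and $t_K+\delta<T$. The offset is $r=Dv_\lambda$, where

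$$
v_\lambda(t)=\sum_{j=0}^K(1+a_j)\,b(t-t_j-\tau_j)+\sum_{l=1}^{2K+2}\eta_l\,f_l(t).\tag{7}
$$

We impose $\sum a_j=\sum\tau_j=0$, so $\lambda=(a,\tau,\eta)$ has $4K+2$ real components. The $f_l\in C_c^\infty(0,T)$ are fixed functions dual to the $2K+2$ independent real functionals $\int v$, $\int tv$, and $\mathrm{Re},\mathrm{Im}\int ve^{int}$ for $n=3,5,\dots,2K+1$. The case $\lambda=0$ is a harmonic STA.

Take $N=2K+3$ and collect the errors in a vector with $4K+2$ real components,

$$
\Phi(\lambda;D,\mu)=\left(\frac{P(T)}D,\ \frac{Y(T)}D-1,\ \frac{e_2}{D^2},\ \frac{e_3}{D},\ \dots,\ \frac{e_{2K}}{D^2},\ \frac{e_{2K+1}}{D}\right).\tag{8}
$$

This extends smoothly to $D=0$. Solving $\Phi=0$ generalises the Gaussian shooting of Ref. [8] to the higher coefficients. With the fixed matrix $J=\partial_\lambda\Phi(0;0,0)$, the all-order correction is

$$
\lambda^{(j+1)}=\lambda^{(j)}-J^{-1}\Phi(\lambda^{(j)};D,\mu),\qquad\lambda^{(0)}=0.\tag{9}
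$$

Each step integrates Eqs. (3) once.

**Theorem 1.** *Let $K\ge1$, $T>\pi K/(K+1)$, and let $\delta$ be sufficiently small. Then $J$ is invertible, and there are $C,D_0,\mu_0>0$ such that (9) converges geometrically for $|D|\le D_0$ and $\mu\le\mu_0$. The limiting protocol is smooth, starts and ends at rest, obeys $\sup|Q|\le C|D|$, and has*

$$
1-F\le C\mu^{2K}(D^2+\mu)^2=C\mu^{2K+2}(1+d^2)^2.\tag{10}
$$

*At fixed $d$, $K$ steps already give $1-F=O(\mu^{2K+2})$.*

The duration $T=\pi$ works for every $K$. The bound also holds when $d$ grows like $\mu^{-1/2}$, where the anharmonic part of the potential is no longer a small perturbation of the wave function.

***Two-Pulse Transport in Closed Form—*** To compare with the original method, write a harmonic STA as $q=x_c-u$. Here $\ddot x_c=-u$, and $x_c$ goes from rest at $0$ to rest at $d$. Add a correction $\mu q_1(t)$. For bounded $u$ and $q_1$,

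$$
\sqrt{1-F}=\mu\left[\tfrac12\Big|\!\int\!\big(q_1+\tfrac12u^3+\tfrac34u\big)e^{it}dt\Big|^2+\tfrac9{32}\Big|\!\int\! u^2e^{2it}dt\Big|^2+\tfrac3{16}\Big|\!\int\! ue^{3it}dt\Big|^2\right]^{1/2}\!+O(\mu^2).\tag{11}
$$

The corrections of Refs. [3,4] have the form $\mu q_1$ whenever their denominators are nonzero at leading order. They affect only the first term. The infidelity therefore stays of order $\mu^2$ unless the starting STA already cancels the other two.

For $T>\pi/2$, all three terms can be cancelled explicitly. Let $g_1$ be smooth, supported in $(0,\min\{\pi/2,T-\pi/2\})$, with $\int g_1=-2d/\pi$. Set

$$
\begin{aligned}
b_1&=g_1+\ddot g_1/9,\qquad u(t)=b_1(t)-b_1(t-\pi/2),\\
q(t)&=-\int_0^t(t-t')u(t')\,dt'-u-\mu\left(\tfrac12u^3+\tfrac34u\right).
\end{aligned}\tag{12}
$$

Then $\int u=0$ and $x_c(T)=\int tu=d$. The first integrand in (11) vanishes identically. The second integral has the factor $1+e^{i\pi}=0$, and the third vanishes by the choice of $b_1$. Hence $1-F=O(\mu^4)$ with no iteration.

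***Minimal Transport Times—*** The quarter period in (12) and the half period in Theorem 1 cannot be shortened.

**Theorem 2.** *In both statements below, $|d|\ge1$, $\mu\le\mu_0$, and the positive constants depend only on $T$.*

*(a) If $T<\pi/2$, every protocol satisfies*

$$
1-F\ge c\min(1,D^4)=c\min(1,\mu^2d^4).\tag{13}
$$

*(b) If $T<\pi$, there are an integer $M\ge2$ and $\varrho>0$ such that every protocol with $\sup|Q|\le\varrho$ satisfies*

$$
1-F\ge c\,\mu^{M-2}\min(1,D^4)\ge c\,\mu^M.\tag{14}
$$

Part (a) allows arbitrarily large and discontinuous trap motion. To accelerate, the atom must sit off-centre, where the trap is softer. The packet then starts to breathe, and this cannot be undone within a quarter period.

The condition in (b) reads $|q|\le\varrho/\sqrt\mu$. At fixed $d$ and small $\mu$, it includes every bounded correction of a harmonic STA and all protocols of Theorem 1. Within this class, **the infidelity can be made $O(\mu^k)$ for every $k$ if and only if $T\ge\pi$.**

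***Transport over Long Distances—*** The largest force the trap can exert is $f=\max W'=e^{-1/2}$. A classical particle thus needs at least the time $T_{\rm cl}=2\sqrt{D/f}$, a scaling also seen in Ref. [10]. At large $D$, high-order accuracy costs a vanishing fraction of this time.

**Theorem 3.** *(a) For fixed $D>0$ and $T<T_{\rm cl}$, $F\to0$ as $\mu\to0$, uniformly over all protocols.*

*(b) For every $K\ge1$ and $\epsilon>0$ there is $D_1$ with the following property. For each fixed $D\ge D_1$, there are smooth protocols of duration at most $(1+\epsilon)T_{\rm cl}$ with $1-F=O(\mu^{2K})$ as $\mu\to0$.*

***Conclusion—*** For transport in a Gaussian trap, we have replaced the single eSTA step by a convergent correction of any order with a proved error bound. We have also found the sharp durations for the first improvement in order and, within the class of Theorem 2(b), for improvement to all orders.

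The results are one-dimensional and asymptotic. The constants depend on $K$ and have not been optimised, and we report no simulations. We do not claim that the times $\pi K/(K+1)$ are sharp for $K\ge2$. It remains open whether excursions comparable to the trap width can beat the half-period limit.

## Appendix: Estimates of the Fidelity and of the Control Errors

Below, $c$ and $C$ are positive constants independent of the protocol and of $\mu$. Time integrals without limits run over $[0,T]$.

### 1. Proof of Lemma 1

*Bounds on the coefficients.* At $\mu=0$ the equations for $s$ are triangular. For $n\ge3$,

$$
i\dot s_n=2ns_2s_n+(\text{terms in }r,s_3,\dots,s_{n-1}).
$$

For $r=0$ the stationary solution is the Taylor polynomial of the function $S_0$ with $S_0(0)=0$ and $S_0'=\mathrm{sgn}(\xi)\sqrt{2W}$. The Jacobian there is triangular with diagonal $-in$. The implicit function theorem, applied to real even coefficients, gives $s^*$ for small $\mu$.

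For any $r$, still at $\mu=0$, the function $w_0=2s_2$ is

$$
w_0=-i\dot\zeta/\zeta,\qquad\ddot\zeta+W''(r)\zeta=0,\qquad\zeta(0)=1,\quad\dot\zeta(0)=i.\tag{A1}
$$

The Wronskian gives $\mathrm{Im}(\bar\zeta\dot\zeta)=1$, so $\mathrm{Re}\,w_0=|\zeta|^{-2}$. All derivatives of $W$ are bounded. Hence $s$ stays in a compact subset of $\{\mathrm{Re}\,s_2>0\}$ that does not depend on $r$. By Gronwall's inequality, the solution for small $\mu$ stays within $O(\mu)$ of the $\mu=0$ solution with the same $r$. In particular, Eqs. (3) have a bounded solution on $[0,T]$.

*Approximate solution.* Choose a smooth cutoff $\chi$, equal to one near zero, with support so small that $\mathrm{Re}\,S\ge c\xi^2$ on it. Let $\varphi=\chi(\xi)\exp[\theta(t)+(iP\xi-S)/\mu]$. Where $\chi=1$, with primes denoting $\partial_\xi$,

$$
\mu\frac{(i\partial_t-\mathcal H)\varphi}{\varphi}=-i\partial_tS-\dot P\xi+i\beta S'+\tfrac12S'^2-\tfrac\mu2S''-W(\xi+r)+i\mu\dot\theta+\dot YP-\tfrac12P^2.
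$$

Choose $\theta$ to cancel the constant term. Then $\mathrm{Re}\,\dot\theta=\mathrm{Im}\,s_2$ is bounded, so $\|\varphi(t)\|$ is comparable to $\|\varphi(0)\|$. Equations (3) cancel the powers $\xi,\dots,\xi^N$, leaving $O(|\xi|^{N+1})$. Terms with derivatives of $\chi$ are exponentially small. Therefore

$$
\|(i\partial_t-\mathcal H)\varphi\|\le Ch^{N-1}\|\varphi\|.\tag{A2}
$$

The stationary solution gives an approximate eigenfunction $\varphi^*$, with eigenvalue $s_2^*$ and the same error. By the harmonic approximation theorem [17], the two lowest spectral values of the resting trap tend to $1/2$ and $3/2$ as $\mu\to0$. So the normalised $\varphi^*$ is within $Ch^{N-1}$ of the ground state.

Let $\vartheta$ be the distance $\sqrt{1-|\text{overlap}|^2}$ between the rays of $\varphi(T)$ and $\varphi^*(\cdot-D)$. Duhamel's formula and (A2) give

$$
\big|\sqrt{1-F}-\vartheta\big|\le Ch^{N-1}.
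$$

*Comparison of $\vartheta$ and $\Delta$.* Use the variables $x=(y-D)/h$, $x_0=(Y(T)-D)/h$ and $p_0=P(T)/h$. Apart from the cutoff,

$$
\varphi(T)\propto\exp\Big[ip_0(x-x_0)-\sum_nh^{n-2}s_n(T)(x-x_0)^n\Big].
$$

For $\Delta\le1$, join the parameters $(x_0,p_0,h^{n-2}e_n)$ to zero by a segment. The normalised function has uniformly bounded parameter derivatives along it. Thus $\vartheta\le C\Delta$, which is trivial for $\Delta>1$.

As $h\to0$, both states are within $O(h)$ of Gaussians whose widths lie in a compact set. Their overlap tends to zero if $|x_0|+|p_0|\to\infty$. This proves the last claim of the lemma.

If the lower bound $\vartheta\ge c\min(1,\Delta)$ failed, there would be a sequence with $h\to0$ and $\vartheta/\min(1,\Delta)\to0$. The Gaussian overlap then forces $x_0,p_0,e_2\to0$, so $\Delta\to0$. On $|x|\le1$ the ratio of the two states is a constant times $e^{-\Pi}$, where $\Pi$ is a polynomial with $\Pi(0)=0$ and

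$$
\Pi=-(x_0+ip_0)x+\sum_nh^{n-2}e_nx^n+o(\Delta).
$$

Both normalised states are bounded above and below in modulus on this interval. By equivalence of norms on polynomials of degree $N$,

$$
\vartheta\ge c\,\mathrm{dist}_{L^2[-1,1]}(e^{-\Pi},\text{constants})\ge c'\Delta.
$$

This is a contradiction. ∎

### 2. Response to the offset

Define

$$
k=1-W''(r)\ge0,\qquad \mathsf m=\int k\,dt.
$$

The function $k$ is comparable to $\min(1,r^2)$. Let $o$ and $e$ denote the odd and even parts of $s-s^*$.

Equations (3) are invariant under $(Y,P,r,o)\to-(Y,P,r,o)$. Odd derivatives of $W$ are $O(\sqrt k)$, and even ones differ from their values at zero by $O(k)$. Hence $|\dot o|\le C(|o|+\sqrt k)$ and $|\dot e|\le C(|e|+|o|^2+k)$. Gronwall's inequality gives, on $[0,T]$,

$$
|o|+|Y|+|P|\le C\sqrt{\mathsf m},\qquad|e|\le C\mathsf m.\tag{A3}
$$

Using $\sqrt k\le C|r|\le C(|Y|+|Q|)$ in the same way gives $\sup|r|\le C\sup|Q|$.

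Now suppose $\sup|r|\le\varrho_1\le1$, and let $\|r\|$ be the $L^2$ norm. Expand the odd equations to first order and the even equations to second order. By parity and (A3), the integrated remainders are smaller by a factor $O(\mu+\varrho_1^2)$. Thus

$$
o=S_1+O\big((\mu+\varrho_1^2)\|r\|\big),\qquad e=S_2+O\big((\mu+\varrho_1^2)\|r\|^2\big).\tag{A4}
$$

Here we identify polynomials with their coefficients. The polynomials $S_1,S_2$ vanish at $t=0$ and solve, through order $\xi^N$,

$$
i\partial_tS_1=S_0'S_1'-r\,(W'-\xi),\qquad i\partial_tS_2=S_0'S_2'+\tfrac12S_1'^2-\tfrac12r^2(W''-1).
$$

To solve these, let $\xi=X(z)=z+O(z^3)$ be the odd power series with $z\,dX/dz=S_0'(X)$. Then $S_0'\partial_\xi=z\partial_z$. Write $[z^n]$ for the coefficient of $z^n$, and put

$$
\alpha_n=[z^n]\big(W'(X)-X\big),\qquad\gamma_n=[z^n]W''(X).
$$

Expanding $S_1=\sum A_nz^n$ over odd $n\ge3$ and $S_2=\sum B_nz^n$ over even $n\ge2$ gives

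$$
A_n(t)=i\alpha_ne^{-int}\int_0^tr(t')e^{int'}dt',\qquad B_n(T)=\tfrac i2e^{-inT}\Gamma_n(r),\tag{A5}
$$

where

$$
\Gamma_n(r)=\gamma_n\int r^2e^{int}dt-R_n(r),\qquad R_n(r)=\int e^{int}\,[z^n](\partial_\xi S_1)^2\,dt.\tag{A6}
$$

The integrand of $R_n$ is a quadratic form in the $A_j(t)$ with $j<n$.

*None of these $\alpha_n,\gamma_n$ vanishes.* We have $(z\partial_z)^2X=W'(X)$, so $\alpha_n=(n^2-1)[z^n]X$. The series $Z(z)=-iX(iz)$ obeys

$$
(n^2-1)[z^n]Z=[z^n]\,Z\big(e^{Z^2/2}-1\big).
$$

By induction, all odd coefficients of $Z$ are positive. Therefore all even coefficients of $W''(iZ)=(1+Z^2)e^{Z^2/2}$ are positive too. This proves the claim.

The change from $\xi$ to $z$ is triangular and preserves parity. So the leading terms of the $e_n$ with $n\le M$ are, within each parity, invertible linear combinations of

$$
L_n(r)=\int re^{int}dt\quad(n\text{ odd},\ 3\le n\le M),\qquad\Gamma_n(r)\quad(n\text{ even},\ 2\le n\le M).\tag{A7}
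$$

### 3. Proof of Theorem 1

The solution of (3) depends smoothly on $(\lambda,D,\mu)$ and is stationary at $D=0$. The quantities $Y,P,o$ are odd in $D$, and $e$ is even. Hence $\Phi$ is smooth and even in $D$. In the $C^1$ norm in $\lambda$,

$$
\Phi(\lambda;D,\mu)=\Phi(\lambda;0,0)+O(D^2+\mu).
$$

By (3) and (A7), $\Phi(\lambda;0,0)$ is an invertible linear image of

$$
\Big(\textstyle\int v,\ \int tv-1,\ L_3,\dots,L_{2K+1};\ \Gamma_2,\dots,\Gamma_{2K}\Big),\qquad v=v_\lambda.\tag{A8}
$$

Equation (6) gives $\int b=0$, $\int tb=1/(K+1)$, and $L_n(b)=0$ for $n=3,5,\dots,2K+1$. The entries before the semicolon are therefore exactly $\eta$.

Set $\eta=0$, and take $\delta,a,\tau$ small enough that the pulses are disjoint. By (A5), the $A_j$ with $j\le2K+1$ vanish between pulses. There are then no cross terms in (A6), and for even $n\le 2K$,

$$
\Gamma_n(v_\lambda)=\Gamma_n(b)\sum_{j=0}^K(1+a_j)^2e^{in(t_j+\tau_j)}.\tag{A9}
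$$

At $\lambda=0$ the sum vanishes, being a sum over roots of unity. Thus $\Phi(0;0,0)=0$.

During a pulse, $|A_j|\le C\sqrt\delta\,\|b\|$, so $|R_n(b)|\le C\delta^2\|b\|^2$ with $C$ depending only on $K$. It follows that $\Gamma_n(b)=\|b\|^2[\gamma_n+O(\delta)]\ne0$ for small $\delta$.

Let $\hat a_l=\sum_ja_je^{2\pi ijl/(K+1)}$, and define $\hat\tau_l$ likewise. The differential of (A9) for $n=2l$ is a nonzero multiple of $\hat a_l+il\hat\tau_l$. Suppose this vanishes for $l=1,\dots,K$. Conjugating the equation with index $K+1-l$ gives

$$
\hat a_l-i(K+1-l)\hat\tau_l=0.
$$

So $\hat a_l=\hat\tau_l=0$ for $l=1,\dots,K$. Since $a$ and $\tau$ have zero sum, $a=\tau=0$. The Jacobian of (A8) is thus block triangular with invertible diagonal blocks, and $J$ is invertible.

For small $D$ and $\mu$, the map in (9) sends a ball of radius $C(D^2+\mu)$ into itself, with Lipschitz constant $O(D^2+\mu)$. It converges to a zero of $\Phi$, and

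$$
|\Phi(\lambda^{(j)})|\le[C(D^2+\mu)]^{j+1}.\tag{A10}
$$

At this zero only $e_{2K+2}$ and $e_{2K+3}$ contribute to $\Delta$. By (A3), $\Delta\le C(h^{2K}D^2+h^{2K+1}|D|)$. Lemma 1 with $N=2K+3$ gives (10).

At fixed $d$, (A10) with $j=K$ gives $\Delta=O(\mu^{K+1})$. Finally, (A3) gives $\sup|Q|\le C|D|$. The limiting protocol has $\dot Q=0$ at both ends because $\dot r$, $P$ and $s_3$ vanish there. ∎

### 4. Derivation of Eq. (11)

In the frame moving with $x_c$, and up to a scalar, the Hamiltonian is that of the resting trap plus

$$
-\mu\left[\big(q_1+\tfrac12u^3\big)x+\tfrac34u^2x^2+\tfrac12ux^3\right]+O\big(\mu^2(1+|x|)^6\big).
$$

First-order perturbation theory, started from the first-order ground state, gives a trial state that is a polynomial times a Gaussian. Its residual is $O(\mu^2)$ in norm. By Duhamel's formula and the spectral gap, its excitation amplitudes are correct up to $O(\mu^2)$. The nonzero oscillator matrix elements to excited levels are

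$$
\langle1|x|0\rangle=\langle2|x^2|0\rangle=\tfrac1{\sqrt2},\qquad\langle1|x^3|0\rangle=\tfrac3{2\sqrt2},\qquad\langle3|x^3|0\rangle=\tfrac{\sqrt3}2.
$$

Summing over the three levels gives (11). ∎

### 5. Proof of Theorem 2

It suffices to prove, with $N=M+2$, that

$$
\max_{2\le n\le M}|e_n|\ge c\,\mathsf m.\tag{A11}
$$

To see this, note that if $|Y(T)-D|\ge|D|/2$, then $\Delta\ge1/2$. Otherwise (A3) gives $\mathsf m\ge cD^2$, and so $\Delta\ge ch^{M-2}D^2$. Lemma 1 yields

$$
\sqrt{1-F}\ge ch^{M-2}\min(1,D^2)-Ch^{M+1}.
$$

Since $\min(1,D^2)\ge h^2$, the last term is absorbed for small $h$.

*Part (a), with $M=2$.* Equation (A1) is equivalent to

$$
\zeta(t)=e^{it}+\int_0^t\sin(t-t')\,k(t')\zeta(t')\,dt'.
$$

For $t\le\pi/2$, the kernel and both components of $e^{it}$ are nonnegative. Iteration gives $\mathrm{Re}\,\zeta\ge\cos t$ and $\mathrm{Im}\,\zeta\ge\sin t$, so $|\zeta|\ge1$. Since $\partial_t\arg\zeta=|\zeta|^{-2}$, we have $0\le\arg(e^{it}\zeta)\le2T$. Therefore

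$$
\mathrm{Re}\big(e^{-iT}e^{it}\zeta\big)\ge\cos T>0.
$$

Also $\partial_t[e^{it}(\zeta+i\dot\zeta)]=ike^{it}\zeta$, and $\zeta+i\dot\zeta$ vanishes at $t=0$. Hence

$$
|w_0(T)-1|=\frac{\left|\int ke^{it}\zeta\,dt\right|}{|\zeta(T)|}\ge c\,\mathsf m\cos T.\tag{A12}
$$

For $\mu>0$, put $w=2s_2$, $w^*=2s_2^*$ and $\kappa=(w-w^*)-(w_0-1)$, where $w_0$ is computed with the same $r$. Then $\kappa(0)=0$ and

$$
i\dot\kappa=(w+w^*)\kappa+(w_0-1)(w-w_0+w^*-1)+6i\beta s_3-12\mu(s_4-s_4^*).
$$

By (A3) and $w-w_0=O(\mu)$, each source term is $O(\mu\mathsf m)$. So $\kappa=O(\mu\mathsf m)$, and (A12) gives (A11).

*Part (b).* We claim that for $T<\pi$ there are $M$ and $c>0$ such that

$$
\sum_{\text{odd }3\le n\le M}|L_n(v)|+\sum_{\text{even }2\le n\le M}|\Gamma_n(v)|\ge c\tag{A13}
$$

for all real unit vectors $v\in L^2(0,T)$.

If not, there are unit vectors $v_j$ along which each $L_n$ and $\Gamma_n$ tends to zero. Pass to a subsequence converging weakly to $v$, and extend $v$ by zero to $(0,\pi)$. The functions $e^{int}$ with odd $n$ form an orthogonal basis of $L^2(0,\pi)$. Since $v$ is orthogonal to those with $|n|\ge3$, it is a combination of $e^{\pm it}$. It vanishes on $(T,\pi)$, so $v=0$.

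By (A5), each $A_n(t)$ now tends to zero pointwise and boundedly. Hence $R_n(v_j)\to0$. Since $\gamma_n\ne0$, we get $\int v_j^2e^{int}dt\to0$ for every even $n\neq0$. The probability measures $v_j^2\,dt$ therefore converge to the uniform measure on $\mathbb R/\pi\mathbb Z$. This is impossible, because they are supported in the proper closed arc $[0,T]$. This proves (A13).

Apply (A13) to $v=r/\|r\|$; the case $r=0$ is trivial. With (A4), (A7) and $\sup|r|\le C\varrho$, it gives

$$
\sum_{\text{odd }n\le M}\frac{|e_n|}{\|r\|}+\sum_{\text{even }n\le M}\frac{|e_n|}{\|r\|^2}\ge c-C(\mu+\varrho^2).
$$

For small $\varrho$ and $\mu$ this implies (A11), because $\|r\|\le1$ and $\mathsf m\le C\|r\|^2$. ∎

### 6. Proof of Theorem 3

*Part (a).* Equations (3) give $|\dot P|\le f+C\mu$ and $\dot Y=P+O(\mu)$. Hence

$$
Y(T)\le fT^2/4+T|P(T)|+C\mu.
$$

For $T<T_{\rm cl}$, the sum $|Y(T)-D|+|P(T)|$ is bounded away from zero. So $\Delta\ge c/h$, and Lemma 1 gives $F\to0$.

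*Part (b).* Take $N=2K+3$. We use a slow stage followed by a correcting stage.

For the correcting stage, apply Theorem 1 with duration $\pi$ and a small fixed distance $D_*>0$. At $\mu=0$, $\Phi$ has a zero with invertible Jacobian. Apply the implicit function theorem, with the initial data and $\mu$ as parameters. It gives a neighbourhood $\mathcal U$ of $(Y,P,s)=(0,0,s^*|_{\mu=0})$ such that, for small $\mu$, every point of $\mathcal U$ can be steered to

$$
Y=D_*,\qquad P=0,\qquad e_2=\dots=e_{2K+1}=0.
$$

For the slow stage, let $r(t)=\rho(t/L)$ on $[0,L]$. Here $\rho\in C_c^\infty(0,1)$ is odd about $1/2$, with $\sup|\rho|<1$. At $\mu=0$,

$$
P(L)=0,\qquad Y(L)=L^2I,\qquad I=\int_0^1\tau\,W'(\rho(\tau))\,d\tau.
$$

Let $\rho$ approximate $-1$ on the first half and $+1$ on the second. Then $I$ is as close to $f/4$ as we wish. Fix such a $\rho$ and set $L=\sqrt{(D-D_*)/I}$. For large $D$ we have $L+\pi\le(1+\epsilon)T_{\rm cl}$.

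It remains to show that $s(L)\to s^*$ as $L\to\infty$ at $\mu=0$. For $|r|<1$ we have $W''(r)>0$. The $s$-equations then have a smooth equilibrium with $s_2=\sqrt{W''(r)}/2$. Its Jacobian is triangular, with nonzero imaginary diagonal $-2ins_2$.

Inverting this Jacobian order by order gives an approximate solution

$$
\tilde s=\sum_{j=0}^{2N-2}L^{-j}\sigma_j(t/L)
$$

with residual $O(L^{-2N+1})$. It equals $s^*$ near both endpoints, where $\rho$ vanishes.

Along $\tilde s$ the Jacobian is bounded and triangular, and its diagonal has real part $O(1/L)$. Its propagator on $[0,L]$ is therefore $O(L^{N-2})$. The equations are quadratic in $s$, so $E(t)=\sup_{[0,t]}|s-\tilde s|$ obeys

$$
E\le CL^{N-1}\big(E^2+L^{-2N+1}\big).
$$

Since $E$ is continuous and $E(0)=0$, this gives $E=O(L^{-N})$ for large $L$.

Thus, for large fixed $D$ and then small $\mu$, the slow stage ends in $\mathcal U$ translated by $D-D_*$. After the correcting stage, $\Delta=O(h^{2K})$. Lemma 1 gives $1-F=O(\mu^{2K})$. ∎
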